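\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\puri}{{\rm puri\mbox{-}rank}}
\newcommand{\psd}{{\rm psd\mbox{-}rank}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}
\newcommand{\demo}{\leavevmode\unskip\nobreak\hfill\quad\hbox{$\triangle$}}

\begin{document}

\title[MPDOs without approximate local purifications]{Matrix product density operators without approximate local purifications}
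\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that matrix product density operators cannot in general be approximated efficiently by locally purified states. Namely, we construct translationally invariant states on $N$ sites, with local dimension and bond dimension independent of $N$, whose trace distance to every state with a local purification of bond dimension at most $\exp(N^{1/240})$ tends to the maximal value $1$. We also give a single tensor, positive for all system sizes, whose exact purifications need bond dimension $\exp(\Omega(N^{1/5}))$. On an open chain the same bound holds up to an inverse polynomial error. The construction adds labels to the indices of a decomposition, and stores all but three of their values in the physical space. Finally, we show that diagonal states of fixed bond dimension always have approximate purifications of polynomial size, so that the separation is a quantum effect.
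\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mixed states describe quantum systems that are at finite temperature, that interact with an environment, or of which only a part is observed. On a chain of $N$ sites such a state is a positive semidefinite (psd) matrix of exponential size, so one can only work with it in a compressed form. Two forms are in common use \cite{Ve04,Zw04}. The first one decomposes the state itself,
$$
\rho=\sum_{\alpha_1,\ldots,\alpha_N=1}^{D}A^{[1]}_{\alpha_1,\alpha_2}\otimes A^{[2]}_{\alpha_2,\alpha_3}\otimes\cdots\otimes A^{[N]}_{\alpha_N,\alpha_1},
$$
and is called a \emph{matrix product density operator} (MPDO) of bond dimension $D$. Its drawback is that positivity is hard to recognise from the local matrices \cite{Kl14}, and is easily destroyed by truncation. The second one, the \emph{local purification}, writes $\rho=\xi^*\xi$ and decomposes $\xi$ instead. Positivity is then automatic, which is why this form underlies algorithms for open systems \cite{We16} and models in machine learning \cite{Gl19}.

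A local purification of bond dimension $r$ gives an MPDO of bond dimension $r^2$. In the other direction there is no bound in terms of $D$ alone \cite{De13}, and a translationally invariant purification valid for all $N$ need not exist \cite{De16}. These results concern exact descriptions. They leave open the question that matters for applications:
\emph{Can every MPDO of small bond dimension be approximated, in trace norm, by a state with a local purification of small bond dimension?}
Or, in its most modest version,
\emph{is a polynomial in $N$ enough if $D$ is fixed, the decomposition is translationally invariant, and a constant error is allowed?}

Our main result is that the answer is no (Theorem \ref{thm:main}). There are translationally invariant MPDOs $\rho_N$ of constant bond dimension, on sites of dimension $17$, such that
$$
\tfrac12\|\rho_N-\sigma\|_1\geq 1-o(1)
$$
for every state $\sigma$ that has a local purification of bond dimension at most $\exp(N^{1/240})$. The purification need not be invariant, and its ancillas can be arbitrarily large. The local tensor of $\rho_N$ depends on $N$ only through two scalars and the normalisation. For a tensor that does not depend on $N$ at all, we prove a lower bound $\exp(N^{1/5}/5)$, for exact purifications on the circle and for approximations up to $N^{-15}$ on the line (Theorem \ref{thm:single}).

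To our knowledge, no superpolynomial lower bound was known for a fixed bond dimension, even for exact purifications. The separations in \cite{De13,De20,Gl19} use diagonal states, whose purifications correspond to psd factorisations of nonnegative matrices. If $D$ may grow polynomially with $N$, this correspondence and the theorem of Lee, Raghavendra and Steurer \cite{Le15} give a superpolynomial gap for exact purifications. Stationary processes of finite rank without any exact finite-dimensional quantum model were found in \cite{Fa24}. On the other hand, many separations disappear when the error is measured in a Schatten $p$-norm with $p>1$ \cite{De21}. In fact no diagonal example can prove our theorem, because diagonal states of fixed bond dimension have approximate purifications of polynomial size (Proposition \ref{prop:diag}).

Our construction resembles the method by which De las Cuevas, Hoogsteder Riera and Netzer construct invariant decompositions \cite[Section 3.1]{De19}. They attach to every summation index a label which tells a site what role to play. Neighbouring labels have to agree, so that a single repeated tensor produces the sum of all translates of a non-invariant decomposition. On the circle this multiplies the bond dimension by $N$. In our case the indices carry a label with only three values, which divides the circle into blocks. The large label, a position inside a block, is stored in the physical space, and agreement between its two copies is enforced by a penalty term. The resulting state has constant bond dimension, but a measurement reveals in each block a nonnegative matrix of large psd rank.

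The plan of the paper is the following. Section \ref{sec:dec} fixes the decompositions. In Section \ref{sec:psd} we prove a lower bound on the psd rank that tolerates errors, and in Section \ref{sec:con} we construct the states. Section \ref{sec:low} contains the bounds on their purifications, and Section \ref{sec:out} the conclusions and some open questions.

\section{Decompositions and purifications}\label{sec:dec}

In this section we define the ranks to be compared, and show how a purification constrains the statistics of a measurement. The sites $1,\ldots,N$ are arranged on a circle. A \emph{state} is a psd matrix of trace one, $\|\cdot\|$ is the operator norm, $\|\cdot\|_1$ the trace norm and $\|\cdot\|_2$ the Frobenius norm.

\begin{definition}
(i) A \emph{decomposition of bond dimension $r$} of an operator $X$ is an expression
$$
X=\sum_{\alpha_1,\ldots,\alpha_N=1}^{r}X^{[1]}_{\alpha_1,\alpha_2}\otimes\cdots\otimes X^{[N]}_{\alpha_N,\alpha_1}
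$$
with possibly rectangular matrices $X^{[k]}_{\alpha,\beta}$. It is \emph{translationally invariant (t.i.)} if these do not depend on $k$.

(ii) For a psd operator $\sigma$, we denote by $\puri(\sigma)$ the least bond dimension of a decomposition of any $\xi$ with $\sigma=\xi^*\xi$.

(iii) For a nonnegative matrix $G$, we denote by $\psd(G)$ the least $r$ for which there are complex psd $r\times r$ matrices $A_s,B_x$ with $G(s,x)=\tr(A_sB_x)$ for all $s,x$.\demo
\end{definition}

\begin{remark}
Decompositions on the line are the special case in which $\alpha_1$ takes one value. Lower bounds on $\puri$ thus also apply to purifications with open boundary conditions. In particular they bound the memory dimension of any sequence of quantum channels that emits the state site by site.\demo
\end{remark}

The next lemma is a variant of the correspondence between the two ranks in \cite{De13} and \cite[Section 5]{De19}. It does not require $\sigma$ to be diagonal.

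\begin{lemma}\label{lem:gram}
Let $\puri(\sigma)\leq r$ and let $\Lambda$ be an arc of the circle. Let
$$
Z_{s,x}=\sum_{t=1}^kZ_{s}^t\otimes \widetilde Z_{x}^t,
$$
where the $Z_s^t$ map a fixed space into the Hilbert space of $\Lambda$, and the $\widetilde Z_x^t$ map a fixed space into that of its complement. Then the matrix $G(s,x)=\tr(\sigma Z_{s,x}Z_{s,x}^*)$ has $\psd(G)\leq kr^2$.
\end{lemma}

\begin{proof}
Let $\sigma=\xi^*\xi$ with $\xi$ of bond dimension $r$. Only two indices link $\Lambda$ to its complement, so $\xi Z_{s,x}=\sum_{t=1}^{kr^2}X_s^t\otimes Y_x^t$ for suitable matrices. Hence
$$
G(s,x)=\|\xi Z_{s,x}\|_2^2=\sum_{t,t'}\tr\bigl((X_s^t)^*X_s^{t'}\bigr)\tr\bigl((Y_x^t)^*Y_x^{t'}\bigr).
$$
Take for $A_s$ the Gram matrix of the $X_s^t$, and for $B_x$ the transposed Gram matrix of the $Y_x^t$.
\end{proof}

\section{A robust bound on the psd rank}\label{sec:psd}

In this section we study the matrix
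\begin{equation}\label{eq:g}
g_h(s,x):=\bigl(2\langle s,x\rangle-1\bigr)^2-\tfrac12,\qquad s,x\in\{\pm1\}^h.
\end{equation}
Its entries are at least $1/2$, since the term in brackets is an odd integer. We show that no matrix of small psd rank is close to $g_h$ on average. Specifically, in Section \ref{ssec:sparse} we treat a submatrix, and in Section \ref{ssec:dense} we pass to $g_h$. All expectations in this section are with respect to uniform distributions.

\subsection{Sparse inner products}\label{ssec:sparse}

We use the following theorem of Grigoriev \cite{Gr01}. Let $d\leq m$ be natural numbers and let $t$ be real with $d\leq t\leq m-d$. Then the linear functional on functions $\{0,1\}^m\to\mathbb R$ given by
\begin{equation}\label{eq:grig}
\prod_{i\in U}z_i\ \mapsto\ \binom{t}{|U|}\Big/\binom{m}{|U|}
\end{equation}
is nonnegative on squares of polynomials of degree at most $d$. As in \cite{Le15}, we write it as a bounded density.

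\begin{lemma}\label{lem:pseudo}
For $m\geq2$ there is a symmetric function $\mu\colon\{\pm1\}^m\to\mathbb R$ such that:
\begin{itemize}
\item[(a)] $|\mu|\leq 2m$,
\item[(b)] $\E\,\mu=1$ and $\E\,\mu(y)\bigl(4\sum_iy_i-1\bigr)^2=0$,
\item[(c)] $\E\,\mu|p|^2\geq0$ for all complex polynomials $p$ of degree at most $m/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=m/2-1/8$. If $y$ has $j$ negative entries, set
$$
\mu(y):=2^m\binom mj^{-1}\prod_{0\leq i\leq m,\ i\neq j}\frac{t-i}{j-i}.
$$
Thus $\E\,\mu p$ is obtained by averaging $p$ over each level $j$, interpolating these averages by a polynomial of degree at most $m$, and evaluating it at $t$. In the variables $z_i=(1-y_i)/2$ this is \eqref{eq:grig}, which gives (c). It also gives (b), since $4\sum_i y_i-1=8(t-j)$. Finally, the reflection formula for the Gamma function yields
\begin{align*}
|\mu(y)|&=2^m\,\frac{\Gamma(t+1)\Gamma(m-t+1)}{m!}\cdot\frac{|\sin\pi t|}{\pi|t-j|}\\
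&\leq2^m(m+1)\int_0^1u^t(1-u)^{m-t}\,du\leq2^m(m+1)4^{-t}\leq2m.\qedhere
\end{align*}
\end{proof}

The strategy of the next proof is due to Lee, Raghavendra and Steurer \cite{Le15}. We give it in full, because we need to allow an average error and have no bound on the entries of the approximating matrix.

\begin{proposition}\label{prop:sparse}
Let $m$ be sufficiently large and $n\geq m^5$. For subsets $S\subseteq\{1,\ldots,n\}$ of size $m$ and $y\in\{\pm1\}^n$, let
$$
f(S,y):=\Bigl(4\sum_{i\in S}y_i-1\Bigr)^2-\tfrac12 .
$$
If $\psd(G)\leq e^m$, then $\E|G-f|>1/(50m)$.
\end{proposition}

\begin{proof}
Put $\delta=1/(50m)$. Assume $\E|G-f|\leq\delta$ and $G(S,y)=\tr(A_SB_y)$, with psd matrices of size $r\leq e^m$. Note that $0\leq f\leq25m^2$ and $\E f=16m+1/2$.

\emph{Step 1: Normalisation.} After restricting to the range of $\E_SA_S$ and applying a congruence, we can assume $\E_SA_S=I$. Then $\tr B_y=\E_SG(S,y)$, and so $\E\tr B_y\leq17m$.

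Replace $B_y$ by $0$ whenever $\tr B_y>50m^2$. For such $y$ we have $\tr B_y\leq2\,\E_S(G-f)(S,y)$, so these columns contribute at most $2\delta$ to $\E G$. Also replace $A_S$ by $0$ whenever $\tr A_S>\tau:=1250m^3r$. By Markov's inequality these rows form a fraction at most $\delta/(25m^2)$, so they too contribute at most $2\delta$. The new matrices satisfy $\E|\tr(A_SB_y)-f|\leq5\delta$. Define
$$
F(y):=\E_S\,\mu(y_S)A_S ,
$$
where $y_S$ is the restriction of $y$ to $S$. This is a Hermitian matrix whose entries have degree at most $m$ in $y$, and $\|F(y)\|\leq2m$ because $\E_SA_S\leq I$. Lemma \ref{lem:pseudo} (a) and (b) give
\begin{equation}\label{eq:neg}
\E\tr\bigl(F(y)B_y\bigr)\leq-\tfrac12+2m\cdot5\delta=-\tfrac3{10}.
\end{equation}

\emph{Step 2: $F$ is almost positive on low degrees.} Put $\eta=1/(200m)$. We claim that every Hermitian matrix $Q(y)$ with entries of degree at most $1600m^4$ satisfies
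\begin{equation}\label{eq:low}
\E\tr(FQ^2)\geq-\tfrac\eta2\,\E\tr (Q^2).
\end{equation}
Write $|Q|^2:=\E\|Q(y)\|_2^2$ and expand $Q=\sum_UQ_U\prod_{i\in U}y_i$. For given $S$, let $Q_S''$ be the sum of the terms with $|U\cap S|>m/4$, and let $Q_S'=Q-Q_S''$. Fixing the variables outside $S$ and applying Lemma \ref{lem:pseudo} (c) to each entry shows $\E_y\,\mu(y_S)\|A_S^{1/2}Q_S'\|_2^2\geq0$. Since $|Q_S'|,|Q_S''|\leq|Q|$ by orthogonality, we obtain
$$
\E_y\,\mu(y_S)\|A_S^{1/2}Q\|_2^2\geq-2m\tau\bigl(2|Q_S'||Q_S''|+|Q_S''|^2\bigr)\geq-6m\tau|Q||Q_S''|.
$$
Let $j=\lfloor m/4\rfloor+1$. For $|U|\leq1600m^4$ we have
$$
\Prob_S\bigl(|U\cap S|\geq j\bigr)\leq\binom{|U|}j\Bigl(\frac mn\Bigr)^j\leq\Bigl(\frac{4e|U|}{n}\Bigr)^j\leq\Bigl(\frac{18000}m\Bigr)^{m/4}.
$$
Hence $\E_S|Q_S''|\leq(18000/m)^{m/8}|Q|$. As $\tau\leq1250m^3e^m$, we have $6m\tau(18000/m)^{m/8}\leq\eta/2$ for large $m$. Averaging over $S$ proves \eqref{eq:low}.

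\emph{Step 3: $F$ has few eigenvalues below $-\eta$.} Let $\nu$ be the expected counting measure of the eigenvalues of $F(y)$. It has mass $r$ and is supported in $[-2m,2m]$. Apply \eqref{eq:low} to $Q=(I-F/(2m))^k$ with $k=1600m^3$. This gives
$$
\int\Bigl(\lambda+\frac\eta2\Bigr)\Bigl(1-\frac\lambda{2m}\Bigr)^{2k}d\nu(\lambda)\geq0 .
$$
The integrand is at most $3m(1+\eta/(4m))^{2k}$ everywhere, and at most $-\frac\eta2(1+\eta/(2m))^{2k}$ for $\lambda<-\eta$. Therefore
$$
\nu\bigl((-\infty,-\eta)\bigr)\leq\frac{6mr}\eta\Bigl(1-\frac\eta{8m}\Bigr)^{2k}\leq1200m^2e^{-m}.
$$
Let $E_y$ be the spectral projection of $F(y)$ for $(-\infty,-\eta)$. Then $F(y)\geq-\eta I-2mE_y$. Using $\|B_y\|\leq50m^2$ we find
$$
\E\tr\bigl(F(y)B_y\bigr)\geq-17m\eta-100m^3\cdot1200m^2e^{-m}.
$$
Since $17m\eta<1/10$, this contradicts \eqref{eq:neg} for large $m$.
\end{proof}

\subsection{Uniform inner products}\label{ssec:dense}

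We now place a copy of $f$ at a random position inside $g_h$.

\begin{proposition}\label{prop:dense}
Let $h$ be even and sufficiently large. If $\psd(G)\leq\exp(h^{1/5}/2)$, then $\E|G-g_h|\geq1/h$.
\end{proposition}

\begin{proof}
Let $n=h/2$ and $m=\lfloor n^{1/5}\rfloor$, so that $\psd(G)\leq e^m$. Group the $h$ coordinates into $n$ pairs. Let the $i$-th pair of $s(S)$ be $(1,1)$ if $i\in S$ and $(1,-1)$ otherwise, and let the $i$-th pair of $x(y)$ be $(y_i,y_i)$. Then $\langle s(S),x(y)\rangle=2\sum_{i\in S}y_i$. For every signed permutation $\gamma$ of the coordinates we thus have $g_h(\gamma s(S),\gamma x(y))=f(S,y)$, and Proposition \ref{prop:sparse} gives
$$
\E_{S,y}\,|G-g_h|\bigl(\gamma s(S),\gamma x(y)\bigr)>\frac1{50m}.
$$
Now average over $\gamma$. The pair $(\gamma s(S),\gamma x(y))$ becomes uniform among all pairs with the same inner product $2k$, where $|k|\leq m$. The fraction of all pairs that have this inner product is
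$$
4^{-n}\binom{2n}{n+k}\geq\frac{(1-2m/n)^m}{2\sqrt n}\geq\frac1{4\sqrt n}.
$$
So $4\sqrt n\,\E|G-g_h|>1/(50m)$, which implies the claim for large $h$.
\end{proof}

\section{A positive invariant decomposition}\label{sec:con}

In this section we construct the states. In Section \ref{ssec:block} we hide $g_h$ in a psd operator on one block, in Section \ref{ssec:tame} we decompose this operator, and in Section \ref{ssec:labels} we distribute blocks around the circle.

The space at each site is $\C\oplus\C^8\oplus\C^8$, and we say that the three summands have \emph{type} $0$, $\lft$ and $\rgt$. A site of type $\lft$ or $\rgt$ consists of one \emph{data qubit}, whose basis is labelled by $\pm1$, and two \emph{flag qubits}, whose bases are labelled by $0,1$. A \emph{block} of shape $(a,b)$ consists of $a\geq1$ sites of type $\lft$ followed by $b\geq1$ sites of type $\rgt$. We write $\ell=a+b$ for its length.

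\subsection{The operator on a block}\label{ssec:block}

Consider one flag qubit at each of $a$ consecutive sites. Let $|i\rangle$ be the basis vector in which only the flag at site $i$ is $1$. These vectors span a copy of $\C^a$, which we call a \emph{pointer}. On it we have the operators
$$
\mathsf J_a=\sum_{i=1}^ai\,|i\rangle\langle i|,\qquad\mathsf S_a=\sum_{i=1}^{a-1}|i+1\rangle\langle i|,\qquad\mathsf V_a=\sum_{i=1}^az_i\,|i\rangle\langle i|,
$$
where $z_i$ is the diagonal operator that returns the value $\pm1$ of the $i$-th data qubit. Each half of a block carries two pointers.

\begin{construction}\label{con:block}
For one pointer in the left half and one in the right half, define
\begin{align*}
C_1&:=\mathsf J_a\otimes I-I\otimes\mathsf J_b, & C_2&:=\mathsf S_a\otimes I-I\otimes\mathsf S_b^*,\\
\Delta&:=C_1^*C_1+C_2^*C_2+(a-b)^2I, & U&:=\ell\,\mathsf V_a\otimes\mathsf V_b-I .
\end{align*}
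Let superscripts indicate whether the first or the second pointers are used, and set
$$
H_{a,b}:=55\ell^6\bigl(\Delta^{(1)}+\Delta^{(2)}\bigr)+U^{(1)}U^{(2)}-\tfrac12I .
$$
This acts on the data qubits and the four pointers. We extend it by zero to all other configurations of the flags, and put $w_{a,b}:=2^{-\ell}\tr H_{a,b}$.

For $a=b=h$, let $\omega=h^{-1/2}\sum_i|i\rangle\otimes|i\rangle$. For $s,x\in\{\pm1\}^h$, let $M_{s,x}$ be the projection onto the vector with data $s$ on the left, data $x$ on the right, and both pairs of pointers in the state $\omega$.\demo
\end{construction}

\begin{proposition}\label{prop:block}
For all $a,b,h\geq1$ the following holds:
\begin{itemize}
\item[(i)] $H_{a,b}$ is psd,
\item[(ii)] $\tr(H_{h,h}M_{s,x})=g_h(s,x)$,
\item[(iii)] $w_{a,b}\leq21\ell^{12}$ and $w_{h,h}\geq1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
All operators are diagonal in the data, so we fix data $s,x$. Let $P$ be the projection onto $\omega\otimes\omega$ if $a=b$, and let $P=0$ otherwise. We first show
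\begin{equation}\label{eq:gap}
\bigl(\Delta^{(1)}+\Delta^{(2)}\bigr)P=0,\qquad\Delta^{(1)}+\Delta^{(2)}\geq\ell^{-2}(I-P).
\end{equation}
For $a\neq b$ this is clear. For $a=b$, view a vector of $\C^a\otimes\C^a$ as a matrix $Y$, so that $\omega$ is a multiple of the identity. Then $C_1Y=[\mathsf J_a,Y]$ and $C_2Y=[\mathsf S_a,Y]$, whence $\Delta\omega=0$. The entries of $C_1Y$ are $(i-j)Y_{ij}$, and the differences $Y_{ii}-Y_{i+1,i+1}$ are among the entries of $C_2Y$. So the squared distance from $Y$ to $\C\omega$ is at most
$$
\sum_{i\neq j}|Y_{ij}|^2+\sum_i|Y_{ii}-Y_{11}|^2\leq\|C_1Y\|_2^2+a^2\|C_2Y\|_2^2 .
$$
Thus $\Delta\geq\ell^{-2}(I-\omega\omega^*)$. Adding the two copies gives \eqref{eq:gap}.

Let $W=U^{(1)}U^{(2)}-\frac12I$. From $\|U\|\leq\ell+1$ we get $\|W\|\leq5\ell^2$. For $a=b=h$ we have $\omega^*U\omega=2\langle s,x\rangle-1$, so $PWP=g_h(s,x)P$, which proves (ii). In all cases $PWP\geq P/2$. Given a vector $\psi$, let $p$ and $q$ be the lengths of $P\psi$ and $(I-P)\psi$. Then
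$$
\psi^*H_{a,b}\psi\geq\tfrac12p^2-10\ell^2pq+(55\ell^4-5\ell^2)q^2\geq\tfrac12(p-10\ell^2q)^2\geq0 ,
$$
which is (i).

Finally, $\|\Delta\|\leq3\ell^2$ gives $\|H_{a,b}\|\leq335\ell^8$, and the four pointers span a space of dimension $(ab)^2\leq\ell^4/16$. This proves the upper bound in (iii). The lower bound follows from (i), (ii) and $g_h\geq1/2$.
\end{proof}

\begin{remark}
The matrix $g_h$ has rank of order $h^2$, whereas expanding $H_{h,h}$ gives a sum of only $11$ products across the middle of the block. The missing rank is supplied by the entanglement of $\omega\otimes\omega$. Unary pointers and large penalties are familiar from Hamiltonian complexity; in particular the proof of (i) is a form of the projection lemma in \cite{Ke06}. That a maximally entangled state can be singled out by an interaction of constant size is the idea behind \cite{Ah14}.\demo
\end{remark}

\subsection{Decomposing the block}\label{ssec:tame}

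Let $T$ be a square matrix whose entries are operators on one site. We denote by $T^{\odot a}$ its $a$-th power, where entries are multiplied with the tensor product. A t.i.\ decomposition is then an expression $\sum_\alpha(T^{\odot N})_{\alpha,\alpha}$.

\begin{definition}
A family of operators $O_a$ on $(\C^8)^{\otimes a}$, for $a\geq1$, is \emph{tame} if $O_a=uT^{\odot a}v$ for a scalar row vector $u$, a scalar column vector $v$, and an upper triangular $T$ whose diagonal entries are diagonal projections (possibly zero). Here $u,T,v$ must not depend on $a$.\demo
\end{definition}

Tame families are closed under adjoints. They are closed under linear combinations, by taking direct sums. They are also closed under operator products: index the entries $T_{\alpha,\beta}T'_{\alpha',\beta'}$ by pairs in lexicographic order, and use the vectors $u\otimes u'$ and $v\otimes v'$.

\begin{example}\label{ex:tame}
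Fix one of the two flags. Let $e_{ij}$ be the matrix units on it, extended by the identity to $\C^8$, and let $z$ return the value of the data qubit. Take for $u$ the first and for $v$ the last unit vector. The matrices
$$
\begin{pmatrix}e_{00}&e_{11}\\0&e_{00}\end{pmatrix},\quad
\begin{pmatrix}e_{00}&ze_{11}\\0&e_{00}\end{pmatrix},\quad
\begin{pmatrix}e_{00}&e_{01}&0\\0&0&e_{10}\\0&0&e_{00}\end{pmatrix},\quad
\begin{pmatrix}e_{00}&e_{00}&e_{11}\\0&e_{00}&e_{11}\\0&0&e_{00}\end{pmatrix}
$$
produce, in this order, the projection $\Pi_a$ onto the pointer and the operators $\mathsf V_a$, $\mathsf S_a$, $\mathsf J_a$, extended by zero. The matrix $\left(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right)$ produces $aI$. So all of these families are tame.\demo
\end{example}

\begin{lemma}\label{lem:tame}
There are upper triangular matrices $T,T'$ with entries acting on $\C^8$, a scalar matrix $M$ and scalar vectors $u,v$, such that
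$$
H_{a,b}=u\,T^{\odot a}\odot M\,T'^{\,\odot b}\,v\qquad\mbox{for all }a,b\geq1 .
$$
The diagonal entries of $T$ and $T'$ are projections of rank at most $2$, and $uM=0$.
\end{lemma}

\begin{proof}
Expand Construction \ref{con:block}, treating $\ell$ and $a-b$ as polynomials in $a$ and $b$. We obtain a fixed finite sum of terms $O^t_a\otimes O'^{\,t}_b$ in which both factors are tame. The extension by zero means that every factor is multiplied by $\Pi^{(1)}\Pi^{(2)}$. In the resulting representations $(u_t,T_t,v_t)$ and $(u_t',T_t',v_t')$, the diagonal entries are therefore projections supported where both flags are $0$, and this space has dimension $2$. Moreover $u_tv_t=0$, since this holds for $\Pi$. Now let $T=\bigoplus_tT_t$, $T'=\bigoplus_tT_t'$ and $M=\bigoplus_tv_tu_t'$, and let $u$ and $v$ be the concatenations of the $u_t$ and of the $v_t'$.
\end{proof}

\subsection{Blocks on the circle}\label{ssec:labels}

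We now attach to each index a label in $\{0,\lft,\rgt\}$, namely the type of the preceding site. As in \cite{De19}, the local matrix reads its role from the labels on its two indices.

\begin{construction}\label{con:ring}
Let $0<\zeta,\theta\leq1$. Let $T_\lft$ be $\frac\theta2T$ acting on the summand of type $\lft$, let $T_\rgt$ be $\frac\theta2T'$ acting on the summand of type $\rgt$, and let $\iota$ be the projection onto the summand of type $0$. Define
$$
A:=\begin{pmatrix}\iota&\zeta\,uT_\lft&0\\0&T_\lft&MT_\rgt\\v\,\iota&\zeta\,vuT_\lft&T_\rgt\end{pmatrix},\qquad
\varrho_N(\zeta,\theta):=\sum_{\alpha}\bigl(A^{\odot N}\bigr)_{\alpha,\alpha},
$$
where the block rows and columns correspond to the labels $0,\lft,\rgt$. The size $D$ of $A$ is an absolute constant.\demo
\end{construction}

A \emph{configuration} is a set of disjoint blocks on the circle, all other sites having type $0$. We identify it with its word of types in $\{0,\lft,\rgt\}^N$, which determines the blocks. The \emph{weight} of a block of shape $(a,b)$ is $\zeta\theta^\ell w_{a,b}$.

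\begin{proposition}\label{prop:ring}
For $N\geq2$, the operator $\varrho_N(\zeta,\theta)$ is psd and block diagonal with respect to the words of types. Its nonzero components are the following:
\begin{itemize}
\item[(i)] For each configuration, the tensor product of the operators $\zeta(\theta/2)^\ell H_{a,b}$ on its blocks and of $\iota$ on the other sites. The trace of this component is the product of the weights of the blocks.
\item[(ii)] For the words $\lft^N$ and $\rgt^N$, psd operators of total trace at most $D\theta^N$.
\end{itemize}
\end{proposition}

\begin{proof}
Sort the sum by the sequence of labels, which equals the word of types. The two zero blocks of $A$ forbid that $\rgt$ follows $0$ and that $0$ follows $\lft$. The remaining words are the configurations, $\lft^N$ and $\rgt^N$. In a configuration, each block receives $\zeta u$ from its first site and $v$ from the site after its last one. So (i) follows from Lemma \ref{lem:tame}. As $T_\lft$ is triangular, the word $\lft^N$ contributes $\sum_\alpha(T_\lft)_{\alpha,\alpha}^{\otimes N}$, and each $(T_\lft)_{\alpha,\alpha}$ is psd of trace at most $\theta$. The same holds for $\rgt^N$. Positivity now follows from Proposition \ref{prop:block} (i).
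\end{proof}

\section{Bounds on the purification rank}\label{sec:low}

In this section we prove the main result (Section \ref{ssec:main}). We then turn to tensors that are independent of $N$ (Section \ref{ssec:single}) and to diagonal states (Section \ref{ssec:diag}).

All lower bounds rest on one observation. Suppose that a state $\sigma$ is measured with $M_{s,x}$ on a block of shape $(h,h)$, and with some fixed psd operator $O$ on the remaining sites. Denote by $|s,i,j\rangle$ the basis vector of a half block with data $s$ and pointers at $i$ and $j$. Then $M_{s,x}\otimes O=Z_{s,x}Z_{s,x}^*$ for
$$
Z_{s,x}=\frac1h\sum_{i,j=1}^h|s,i,j\rangle\otimes\bigl(|x,i,j\rangle\otimes O^{1/2}\bigr).
$$
Lemma \ref{lem:gram}, applied to the left half of the block, shows that
\begin{equation}\label{eq:obs}
\psd\Bigl(\bigl(\tr(\sigma(M_{s,x}\otimes O))\bigr)_{s,x}\Bigr)\leq h^2\,\puri(\sigma)^2 .
\end{equation}

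\subsection{Approximation with constant error}\label{ssec:main}

A single block only forces an error that is polynomially small in $h$. We therefore choose the parameters so that many blocks occur. For large $N$, let $h$ be the largest even integer with $h^{46}\leq N$, and set
$$
\zeta=h^{-16},\qquad\theta=1-1/h,\qquad\rho_N:=\varrho_N(\zeta,\theta)/\tr\varrho_N(\zeta,\theta).
$$
The normalisation can be absorbed into $A$. We call a block \emph{good} if it has shape $(h,h)$, and a word of types \emph{rich} if it is a configuration with at least $K:=h^{29}$ good blocks.

\begin{lemma}\label{lem:rich}
If the types of all sites are measured in $\rho_N$, the outcome is rich with probability $1-O(1/h)$.
\end{lemma}

\begin{proof}
The empty configuration shows $\tr\varrho_N(\zeta,\theta)\geq1$. So the words $\lft^N$ and $\rgt^N$ have probability at most $D\theta^N=O(1/h)$. The other outcomes are configurations, with probability proportional to the product of the weights.

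Call an arc of $2h$ sites \emph{free} if all its sites have type $0$. A block of length $\ell$ meets at most $\ell+2h$ of the $N$ arcs. Deleting a given block is an injective map on the configurations containing it, so the probability that it occurs is at most its weight. There are fewer than $\ell$ shapes of length $\ell$, and $\sum_\ell\ell^k\theta^\ell\leq k!\,h^{k+1}$. By Proposition \ref{prop:block} (iii), the expected number of arcs that meet a block is therefore at most
$$
N\zeta\sum_{\ell\geq2}\ell\,(\ell+2h)\,21\ell^{12}\theta^\ell=O(N\zeta h^{15})=O(N/h).
$$
Hence, with probability $1-O(1/h)$, at least $N/2$ arcs are free.

Let $X$ be the number of good blocks. A good block has weight $\kappa=\zeta\theta^{2h}w_{h,h}\geq h^{-16}/32$. Inserting one into a free arc multiplies the probability by $\kappa$, and every configuration with $X=k+1$ arises in exactly $k+1$ ways. Thus
$$
\kappa\,\tfrac N2\,\Prob\bigl(X=k\mbox{ and at least $N/2$ arcs are free}\bigr)\leq(k+1)\,\Prob(X=k+1).
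$$
Summing over $k<K$, the probability that $X<K$ and at least $N/2$ arcs are free is at most $2K/(\kappa N)\leq64/h$.
\end{proof}

\begin{theorem}[Main result]\label{thm:main}
There is a constant $D$ such that for all sufficiently large $N$ the state $\rho_N$ on $(\C^{17})^{\otimes N}$ has a t.i.\ decomposition of bond dimension $D$, and every state $\sigma$ with
$\puri(\sigma)\leq\exp(N^{1/240})$ satisfies
$$
\tfrac12\|\rho_N-\sigma\|_1\geq1-O(N^{-1/92}).
$$
\end{theorem}

\begin{proof}
The decomposition is that of Construction \ref{con:ring}. For distributions $p,q$ we write $\beta(p,q)=\sum_i\sqrt{p_iq_i}$, and we use the standard inequalities
$$
1-\beta(p,q)\leq\tfrac12\|p-q\|_1\leq\sqrt{1-\beta(p,q)^2}.
$$

Consider the following measurement. First measure all types. If the outcome $c$ is rich, measure its first $K$ good blocks one after the other. On each of them use the projections $M_{s,x}$, together with one further outcome for the orthogonal complement. Let $\Prob_\rho$ and $\Prob_\sigma$ be the distributions of the full record in the states $\rho_N$ and $\sigma$.

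Fix a rich $c$. By Propositions \ref{prop:ring} and \ref{prop:block} (ii), under $\Prob_\rho(\,\cdot\mid c)$ the $K$ outcomes are independent with a common distribution $p$, where
$$
p(s,x)=4^{-h}g_h(s,x)/w_{h,h}.
$$
Let $q$ be the distribution of the $j$-th outcome under $\Prob_\sigma$, conditioned on $c$ and on any values of the first $j-1$ outcomes that have positive probability. Then $q(s,x)$ is a constant multiple of $\tr(\sigma(M_{s,x}\otimes O))$, where $O$ is the projection outside the $j$-th block that describes the condition. Since $h^{1/5}$ is of order $N^{1/230}$, inequality \eqref{eq:obs} gives
$$
\psd\bigl((q(s,x))_{s,x}\bigr)\leq h^2\exp(2N^{1/240})\leq\exp(h^{1/5}/2).
$$
Apply Proposition \ref{prop:dense} to $G=4^hw_{h,h}\,q$. With Proposition \ref{prop:block} (iii) we get
$$
\tfrac12\|p-q\|_1\geq\frac1{2h\,w_{h,h}}\geq h^{-14}
$$
for large $h$, and so $\beta(p,q)\leq\exp(-h^{-28}/2)$.

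This bound is uniform in $j$ and in the earlier outcomes. Summing over the $K$-th outcome, then over the $(K-1)$-st, and so on, we obtain
$$
\beta\bigl(\Prob_\rho(\,\cdot\mid c),\Prob_\sigma(\,\cdot\mid c)\bigr)\leq\exp(-Kh^{-28}/2)=e^{-h/2}
$$
whenever $\Prob_\rho(c)\Prob_\sigma(c)>0$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:rich},
$$
\beta(\Prob_\rho,\Prob_\sigma)\leq\sqrt{\Prob_\rho(c\mbox{ is not rich})}+e^{-h/2}=O(h^{-1/2}).
$$
A measurement cannot increase the trace distance, so $\frac12\|\rho_N-\sigma\|_1\geq1-O(h^{-1/2})$, as claimed.
\end{proof}

\begin{remark}
The proof only uses that $\sigma$ has, for each arc of $h$ sites, some purification which is a sum of few products across the boundary of that arc. The purification may be a different one for every arc.\demo
\end{remark}

\subsection{A single tensor}\label{ssec:single}

We now take $\zeta=\theta=1$, so that the local matrices have rational entries and do not depend on $N$. On the line we consider
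$$
\varrho_N':=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}T_\lft&MT_\rgt\\0&T_\rgt\end{pmatrix}^{\odot N}\begin{pmatrix}0\\v\end{pmatrix}=2^{-N}\sum_{a=1}^{N-1}H_{a,N-a}.
$$
The term with $a=0$ is absent because $uM=0$.

\begin{theorem}\label{thm:single}
The operators $\varrho_N(1,1)$ and $\varrho'_N$ are psd for all $N\geq2$. For sufficiently large $N$ the following holds:
\begin{itemize}
\item[(i)] $\puri(\varrho_N(1,1))>\exp(N^{1/5}/5)$.
\item[(ii)] If $4$ divides $N$, then every state $\sigma$ with $\puri(\sigma)\leq\exp(N^{1/5}/5)$ satisfies $\|\varrho_N'/\tr\varrho_N'-\sigma\|_1\geq N^{-15}$.
\end{itemize}
\end{theorem}

\begin{proof}
Positivity follows from Propositions \ref{prop:block} and \ref{prop:ring}. Let $h$ be the largest even integer with $2h\leq N$. For large $N$ we have $h^2\exp(2N^{1/5}/5)\leq\exp(h^{1/5}/2)$. So if $\puri(\sigma)\leq\exp(N^{1/5}/5)$, then by \eqref{eq:obs} Proposition \ref{prop:dense} applies to every positive multiple of the matrix $\tr(\sigma(M_{s,x}\otimes O))$.

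For (i), let $\sigma$ be the normalisation of $\varrho_N(1,1)$, and let $O$ be the product of the projections $\iota$ outside one block of shape $(h,h)$. The matrix is then a positive multiple of $g_h$ itself, which contradicts Proposition \ref{prop:dense}.

For (ii) we have $N=2h$ and $\tr(\varrho_N'M_{s,x})=4^{-h}g_h(s,x)$. Moreover $\tr\varrho_N'\leq21N^{13}$ by Proposition \ref{prop:block} (iii). Proposition \ref{prop:dense} now gives
$$
\sum_{s,x}\Bigl|\tr(\sigma M_{s,x})-\frac{\tr(\varrho'_NM_{s,x})}{\tr\varrho_N'}\Bigr|\geq\frac1{h\tr\varrho_N'}\geq N^{-15}.
$$
The $M_{s,x}$ are mutually orthogonal projections, so the left hand side is at most the trace norm of the difference.
\end{proof}

\subsection{Diagonal states}\label{ssec:diag}

The following covering argument shows that the entangled pointers cannot be avoided by a better choice of nonnegative tensor.

\begin{proposition}\label{prop:diag}
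Let $\rho$ be a diagonal state on $N$ sites with a decomposition of bond dimension $D$, and let $0<\varepsilon\leq1$. Then there is a state $\sigma$ with $\|\rho-\sigma\|_1\leq\varepsilon$ and $\puri(\sigma)\leq(3N/\varepsilon)^{D^2}$.
\end{proposition}

\begin{proof}
View $\rho$ as a distribution on words. Let $\mathcal C_k$ be the set of conditional distributions of the last $N-k$ letters, given a prefix of length $k$ and positive probability. It lies in the $\ell_1$-unit ball of a real space of dimension at most $D^2$. So a maximal $\varepsilon/N$-separated subset $\mathcal N_k\subseteq\mathcal C_k$ has at most $(3N/\varepsilon)^{D^2}$ elements.

Generate a word as follows, starting from $\rho\in\mathcal N_0$. From $p\in\mathcal N_k$, emit the letter $i$ with its probability $p(i)$ of coming first under $p$. Then move to a fixed $p_i\in\mathcal N_{k+1}$ within distance $\varepsilon/N$ of $p(\,\cdot\mid i)\in\mathcal C_{k+1}$. By downward induction on $k$, the output generated from $p\in\mathcal N_k$ is within $(N-k)\varepsilon/N$ of $p$. Hence the distribution $\sigma$ of the whole word satisfies $\|\rho-\sigma\|_1\leq\varepsilon$. Since each word determines the sequence of states, the local matrices
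$$
\xi^{[k+1]}_{p,p'}=\sum_{i\,:\,p_i=p'}\sqrt{p(i)}\,|i\rangle\langle i|\qquad(p\in\mathcal N_k,\ p'\in\mathcal N_{k+1})
$$
form a decomposition of $\sqrt\sigma$.
\end{proof}

\section{Conclusions and Outlook}\label{sec:out}

We have compared the two standard descriptions of a mixed state on a chain when an error in trace norm is allowed. A t.i.\ MPDO of constant bond dimension can be almost perfectly distinguishable from all states with a local purification of bond dimension up to $\exp(N^{1/240})$ (Theorem \ref{thm:main}). A single tensor already rules out a bound polynomial in $N$ and in the inverse error (Theorem \ref{thm:single}), whereas such a bound does hold for diagonal states (Proposition \ref{prop:diag}). Consequently, an algorithm that enforces positivity by keeping a local purification cannot efficiently represent all the states that a plain MPDO can.

We have made no attempt to optimise the constants, and our bounds only take effect for very large $N$. It would be interesting to know whether the worst case for fixed $D$ is $\exp(\Omega(N))$, and to determine the smallest $D$ for which superpolynomial growth occurs.

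In Theorem \ref{thm:main} the parameters $\zeta$ and $\theta$ vary with $N$, and we do not know whether a constant error can be forced with one tensor for all sizes. Our construction does not achieve this, because for fixed parameters long blocks on the circle are rare.

Finally, a large purification rank does not imply that a state is hard to prepare, since a circuit of polynomial depth can create exponential Schmidt rank. Our results thus leave open whether every MPDO of fixed bond dimension can be approximately prepared by a quantum circuit of polynomial size.

\end{document}
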